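\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
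\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\title{Howe duality for archimedean $\SL_3$ dual pairs\\ in exceptional groups\\
\large Linear sections, a Casimir identity, and two exceptions in $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We settle Howe duality over $\R$ and $\C$ for the split dual pairs
$\SL_3\times(\SL_3\times\SL_3)$ in $E_6$, $\SL_3\times\SL_6$ in $E_7$,
and $\SL_3\times E_6$ in $E_8$. Every irreducible Harish-Chandra module
of $\SL_3$ occurs in the correspondence, and we identify its lift.
In $E_6$ and $E_7$ the correspondence is one-to-one. In $E_8$ it is
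one-to-one with exactly two exceptions: the trivial representation of
$\SL_3$ has two partners, and so does the minimal representation of $E_6$.
Following Savin, we obtain generators for the lifts of compact types from
linear sections of the cone attached to the minimal representation.
An identity between two Casimir operators controls the sections for both
members of the pair at once.
\end{abstract}

\section{Introduction}\label{sec:intro}
Fix $F=\R$ or $\C$ and $n\in\{6,7,8\}$. In the split simply connected
group $H=E_n(F)$, a root subsystem of type $A_2$ and its orthogonal
complement give a dual pair $G_1\times G_2\to H$, with
\[
 G_1=\SL_3(F),\qquad
 G_2=\SL_3(F)\times\SL_3(F),\quad \SL_6(F),\quad E_6(F)
\]
in the three cases. We denote by $K,K_1,K_2$ compatible maximal compact
subgroups, and by $\fh=\fk\oplus\fp$ and $\fg_i=\fk_i\oplus\fp_i$ the
complexified Lie algebras. Our subject is the restriction to this pair
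of the Harish-Chandra module $\Pi$ of the spherical minimal
representation of $H$.

If $\pi$ is an irreducible $(\fg_1,K_1)$-module, the maximal
$\pi$-isotypic quotient of $\Pi$ has the form $\pi\boxtimes\Theta(\pi)$.
The same construction gives $\Theta(\eta)$ for an irreducible
$(\fg_2,K_2)$-module $\eta$. Howe duality is the assertion that each
nonzero big lift has finite length and a unique irreducible quotient.
For $F=\R$, finite length was recently proved by
Loke--Savin~\cite{LS26}. To our knowledge, uniqueness has remained open
for all three pairs. We determine exactly when it holds.

Our starting point is Savin's treatment of the long-root $\SL_2$
pairs~\cite{SavA1}. The graded module $R=\gr\Pi$ is the coordinate ring
of a highest-weight cone. By the graded Nakayama lemma, the linear
section $R/(\fp_2)$ supplies generators for the lifts of $K_1$-types,
and $R/(\fp_1)$ does the same for $K_2$-types. Duality then follows by
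playing the two sets of generators against each other. For $\SL_2$,
the first section is computed from Pl\"ucker relations and the reverse
lifts are cyclic universal modules. For $\SL_3$ the reverse lifts need
many generators, and we replace the explicit calculation by inequalities.

To each $K_1$-type $\sigma$ we attach a $K_2$-type $\tau_\sigma$.
Write $c(\cdot)$ for the Casimir eigenvalue of a type. We prove that
\[
 \sigma\boxtimes\tau\subset R/(\fp_2)\ \Longrightarrow\
 c(\tau)\leq c(\tau_\sigma),\qquad
 \sigma\boxtimes\tau\subset R/(\fp_1)\ \Longrightarrow\
 c(\tau)\geq c(\tau_\sigma),
\]
with equality only for one copy of $\sigma\boxtimes\tau_\sigma$.
There is a single exception to the first implication, a copy of
$1\boxtimes\fp_2$ in degree two when $n=8$. Both inequalities come from
an identity of operators on $R_d$,
\[
 C_2-2C_1=\gamma d+\kappa_d\,(N_2-2N_1),\qquad \gamma\geq0,\quad\kappa_d>0,
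\]
in which $C_i$ is the Casimir operator of $K_i$ and $N_i$ is positive
semidefinite with image $\fp_iR_{d-1}$. The exceptional summand is
analyzed separately, modulo the Joseph ideal.

Let $\pi_\pm$ be the irreducible spherical modules of $\SL_3(F)$ with
infinitesimal characters $\pm(3,-1,-2)$. In these coordinates the
trivial module has infinitesimal character $(1,0,-1)$.

\begin{theorem}\label{thm:main}
All big lifts of irreducible modules have finite length. Let $\pi$ be an
irreducible $(\fg_1,K_1)$-module with lowest $K_1$-type $\sigma$.
\begin{enumerate}
\item The type $\tau_\sigma$ occurs exactly once in $\Theta(\pi)$, and
it survives in an irreducible quotient $\theta(\pi)$.
\item There is no other irreducible quotient, unless $n=8$ and $\pi$ is
trivial. In that case there is exactly one other, and it is not of the
form $\theta(\pi')$.
\item The map $\pi\mapsto\theta(\pi)$ is injective, except that for $n=8$
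both $\theta(\pi_+)$ and $\theta(\pi_-)$ are the minimal representation
of $E_6(F)$.
\item For every irreducible $\eta$ we have
$\dim\Hom(\Pi,\pi\boxtimes\eta)\leq1$.
\end{enumerate}
Thus Howe duality holds for $n=6,7$. For $n=8$ it fails precisely for the
trivial representation of $\SL_3(F)$ and the minimal representation
of $E_6(F)$.
\end{theorem}

Once uniqueness is known, the lifts can be identified. Write $\theta_n$
for the map $\theta$ in $E_n$. For $n=7,8$, let $P\subset G_2$ be a
maximal parabolic subgroup of type $A_2\times A_2$, respectively $A_5$,
with modulus character $\delta_P$. The module $\theta_{n-1}(\pi)$ has a
natural extension to the Levi factor of $P$, described in
Section~\ref{sec:tower}. Induction is normalized.

\begin{theorem}\label{thm:explicit}
We have $\theta_6(\pi)=\pi\boxtimes\pi$. The type $\tau_\sigma$ has
multiplicity one in each of
\[
 \Ind_P^{\SL_6(F)}\bigl(\theta_6(\pi)\otimes\delta_P^{-1/6}\bigr),
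 \qquad
 \Ind_P^{E_6(F)}\bigl(\theta_7(\pi)\otimes\delta_P^{-5/22}\bigr),
\]
and the irreducible subquotients containing it are $\theta_7(\pi)$ and
$\theta_8(\pi)$. The first induced module is the restriction of
$\pi|\det|_F^{-1/2}\times\pi|\det|_F^{1/2}$, for any extension of $\pi$
to $\GL_3(F)$.
\end{theorem}

All statements concern Harish-Chandra modules, and we do not compute the
full composition series of the big lifts.

The ping-pong of compact types is due to Savin~\cite{SavF41,SavA1}. Its
classical model is Howe's theory of joint harmonics~\cite{Howe}, whose
role is played here by $R/(\fp_1,\fp_2)$. The use of $R^{K_2}$ to study
spherical lifts comes from Loke--Savin~\cite{LS19}. For our real pairs
this ring is determined in~\cite[Section~7]{LS26}, where the dimension
count is credited to Lang's thesis. Correspondences of infinitesimal
characters were studied by Li~\cite{Li}; we derive the few values that
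we need. Savin~\cite{SavF4} has found a failure of Howe duality at one
spherical parameter for the split pair $\operatorname{PGL}_2\times F_4$.

Section~\ref{sec:setup} introduces the graded models. Generators for the
lifts of types are described in Section~\ref{sec:forward}, nonvanishing
is proved in Section~\ref{sec:reverse}, and the two theorems are deduced
in Section~\ref{sec:pingpong}. The calculations come last: the Casimir
identity in Section~\ref{sec:casimir}, the linear sections in
Section~\ref{sec:sections}, and the spherical lifts for $E_8$ in
Section~\ref{sec:e8}. None of them uses the two theorems.

Over $p$-adic fields, $\SL_3$ dual pairs are studied by
Baki\'c--Gan--Savin~\cite{BGS} using Jacquet modules.

\section{The dual pairs and their graded models}\label{sec:setup}
We set up notation that treats the two fields together.

\subsection{Lie algebras and compact groups}
Let $\fe$ be the complex simple Lie algebra of type $E_n$, with Chevalley
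involution $\epsilon$. Normalize the invariant form $(\ ,\ )$ so that roots
have square length $2$, and use it to identify $\fe$ with $\fe^*$.
Let $\fl=\mathfrak{sl}(V)$, $V=\C^3$, be a root subalgebra of type $A_2$.
All such subalgebras are conjugate. If $\fm$ is its centralizer, then
\begin{equation}\label{eq:adjoint}
 \fe=\fl\oplus\fm\oplus(V\otimes J)\oplus(V^*\otimes J^*),
 \qquad\dim J=3a+3.
\end{equation}
The data are as follows. The last two columns refer to $F=\R$, where $J$
remains irreducible under $K_2$.
\begin{center}
\begin{tabular}{c c c c c c}
\toprule
$n$ & $a$ & $\fm$ & $J$ & $K_2$ & highest weight of $J$\\
\midrule
$6$ & $2$ & $\mathfrak{sl}_3\oplus\mathfrak{sl}_3$ & $\C^3\otimes\C^3$
 & $\SO(3)\times\SO(3)$ & $(1;1)$\\
$7$ & $4$ & $\mathfrak{sl}_6$ & $\Lambda^2\C^6$ & $\SO(6)$ & $(1,1,0)$\\
$8$ & $8$ & $\fe_6$ & $\C^{27}$ & $\Sp(4)/\mu_2$ & $(1,1,0,0)$\\
\bottomrule
\end{tabular}
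\end{center}

If $F=\R$, then $\fh=\fe$ and $\epsilon$ is the Cartan involution. It acts
on $\fl$ by minus the transpose and exchanges the last two summands of
\eqref{eq:adjoint}. If $F=\C$, then $\fh=\fe\oplus\fe$, and we identify
each of $\fk$ and $\fp\simeq\fh/\fk$ with $\fe$. In both cases
$\fk_1,\fp_1\subset\fl$ and $\fk_2,\fp_2\subset\fm$, the groups $K_i$ are
connected and semisimple, and
\[
 \fp=\fp_1\oplus\fp_2\oplus\fp_3,\qquad
 \fp_3\simeq
 \begin{cases}V\otimes J,&F=\R,\\
 (V\otimes J)\oplus(V^*\otimes J^*),&F=\C.\end{cases}
\]

\subsection{The minimal representation}
Let $\OO\subset\fe$ be the minimal nilpotent orbit, $S=\C[\overline\OO]$,
and $\cA$ the quotient of $U(\fe)$ by the Joseph ideal. Then $\gr\cA=S$.
The Joseph ideal is stable under all automorphisms of $\fe$. It is the
maximal ideal with infinitesimal character $\rho-\varpi_4$, in
Bourbaki's numbering~\cite{Joseph,GS}.

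The module $\Pi$ is the irreducible spherical module with this
infinitesimal character. For $F=\C$ it is the bimodule $\cA$, and
infinitesimal characters refer to the left action. So $\cA$ acts on $\Pi$
in both cases. Let $v_0$ be the spherical vector. The involution
$\epsilon$ acts compatibly on $\cA$ and $\Pi$, fixing $v_0$.
For the filtration generated by $v_0$,
\[
 R=\gr\Pi=\C[\cC],\qquad \cC=\overline\OO\cap\fp .
\]
Here $\cC$ is the cone of highest-weight vectors in the $K$-module $\fp$,
and $R_d$ is the Cartan component of $\fp^{\otimes d}$. For $F=\R$ see
\cite{BK} and \cite[Section~4]{LS26}. The highest weight of $\fp$ is
fundamental, so $R$ is a unique factorization domain~\cite{VP}.

\subsection{Coordinates on the cone}
Let $b_1,b_2,b_3$ be the standard basis of $V$. According to
\eqref{eq:adjoint}, write $e\in\fe$ as
\[
 e=X+Z+x+y,\qquad x=\sum_ib_i\otimes x_i,\quad y=\sum_ib_i^*\otimes y_i,
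 \quad (x,y)=\sum_i\langle x_i,y_i\rangle .
\]
Put $p_k=\tr X^k$, and define a quadratic covariant $w:\fe\to\fm$ by
\[
 (w,D)=-\tfrac12\sum_i\langle Dx_i,y_i\rangle=-\tfrac12([x,y],D)
 \qquad(D\in\fm).
\]
It satisfies $w(\epsilon e)=-\epsilon w(e)$, so $w(\fp)\subset\fp_2$.
The following equations are proved in Section~\ref{sec:casimir}.

\begin{proposition}\label{prop:equations}
On $\overline\OO$ we have, for $D\in\fm$,
\begin{align}
 \langle x_i,y_j\rangle&=\tfrac12p_2\delta_{ij}-3(X^2)_{ij},\label{eq:xy}\\
 \langle Dx_i,y_j\rangle&=-X_{ij}(Z,D)-\tfrac23\delta_{ij}(w,D),
   \label{eq:Dxy}\\
 Zx_i&=2\textstyle\sum_kX_{ik}x_k,\label{eq:Zx}\\
 (Z,Z)&=2p_2,\qquad (w,Z)=3p_3.\label{eq:traces}
\end{align}
\end{proposition}

We also need some points of the cone. Choose root subalgebras
$\fl\subset\mathfrak{so}_8\subset\mathfrak{so}_{10}\subset\fe$.

\begin{lemma}\label{lem:points}
Every traceless symmetric matrix is the $X$-component of some
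$e\in\overline\OO\cap\mathfrak{so}_8$ with $\epsilon e=-e$. Hence the
projection $\cC\to\fp_1$ is onto. For $F=\R$ there is a point of $\cC$
with $X=\diag(1,1,-2)$ and $(x_1,x_2)\neq0$.
\end{lemma}
\begin{proof}
The $(-1)$-eigenspace of $\epsilon$ in $\mathfrak{so}_{10}$ is
$\C^5\otimes\C^5$, with $\SO(3)$ acting on the first three coordinates of
both factors. If $u,v\in\C^5$ are isotropic, then
$u\otimes v\in\overline\OO$. Up to a fixed scalar, its $X$-component is
the traceless part of $u'v'^{\,t}+v'u'^{\,t}$, where $u',v'\in\C^3$ are
the truncations of $u,v$. A symmetric $3\times3$ matrix minus one of its
eigenvalues has rank at most two, so it has the form
$u'v'^{\,t}+v'u'^{\,t}$. A fourth coordinate suffices to make $u',v'$
isotropic. This proves the first claim. Surjectivity for $F=\C$ follows
because every complex matrix is conjugate to a symmetric one.

For the last claim, rescale the point given by $u=(1,\sqrt{-1},0,0,0)$
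and $v=(1,-\sqrt{-1},0,1,\sqrt{-1})$. It is not fixed by $\SO(2)$,
whereas a point of $\fp$ with this $X$ and $x_1=x_2=0$ would be.
\end{proof}

\section{Lifts of compact types: the two linear sections}\label{sec:forward}
We state the inequalities for the linear sections and transfer them to $\Pi$.

\subsection{Relevant types}
Each $K_1$-type $\sigma$ is the Cartan component of exactly one product
$V^{\otimes j}\otimes V^{*\otimes k}$, where we take $k=0$ if $F=\R$.
Put $|\sigma|=j+k$, and let $\tau_\sigma$ be the Cartan component of the
$K_2$-module $J^{\otimes j}\otimes J^{*\otimes k}$. The map
$\sigma\mapsto\tau_\sigma$ is injective. Casimir operators are formed with
the restriction of $(\ ,\ )$, and their eigenvalues are as follows.
\begin{center}
\begin{tabular}{c c c c c}
\toprule
$F$ & $c(\sigma)$ & $c(\tau_\sigma)$ & $c(\fp_1)$ & $c(\fp_2)$\\
\midrule
$\R$ & $\frac12(j^2+j)$ & $j^2+(a-1)j$ & $3$ & $\frac32a$\\[2pt]
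$\C$ & $\frac23(j^2+jk+k^2)+2(j+k)$ & $\frac43(j^2+jk+k^2)+2a(j+k)$
 & $6$ & $3a$\\
\bottomrule
\end{tabular}
\end{center}
With $r=[F:\R]$, this gives
\begin{equation}\label{eq:match}
 c(\tau_\sigma)=2c(\sigma)+\gamma|\sigma|,\qquad \gamma=r(a-2)\geq0 .
\end{equation}

For $n=8$, let $W\simeq1\boxtimes\fp_2$ be the subspace of $R_2$ spanned
by the coordinates of $w$. For $n=6,7$, put $W=0$.

\begin{theorem}\label{thm:sections}
The subspace $\fp_2R+W$ is an ideal of $R$.
\begin{enumerate}
\item If $\sigma\boxtimes\tau$ occurs in $R/(\fp_2R+W)$ in degree $d$,
then $d\leq|\sigma|$ and $c(\tau)\leq c(\tau_\sigma)$.
\item If $\sigma\boxtimes\tau$ occurs in $R/(\fp_1)$, then
$c(\tau)\geq c(\tau_\sigma)$.
\item In either quotient, $c(\tau)=c(\tau_\sigma)$ forces
$\tau=\tau_\sigma$, and $\sigma\boxtimes\tau_\sigma$ occurs at most once.
\item For $n=8$, the $\fp_2$-isotypic part of $R/(\fp_1)$ is spanned by
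the images of $\fp_2$ and $W$.
\end{enumerate}
\end{theorem}

The proof occupies Sections~\ref{sec:casimir} and~\ref{sec:sections}.

\subsection{Generators in the minimal representation}
The lifts of types are
\[
 A(\sigma)=\Hom_{K_1}(\sigma,\Pi),\qquad
 B(\tau)=\Hom_{K_2}(\tau,\Pi),\qquad
 M(\tau)=\gr B(\tau)=\Hom_{K_2}(\tau,R).
\]

\begin{corollary}\label{cor:generators}
\begin{enumerate}
\item The $\fg_2$-module $A(\sigma)$ is generated by at most one copy of
$\tau_\sigma$, finitely many types $\tau$ with $c(\tau)<c(\tau_\sigma)$,
and, if $n=8$ and $\sigma=1$, a lift of $W$.
\item The $\fg_1$-module $B(\tau)$ is generated by a lift of
$\Hom_{K_2}(\tau,R/(\fp_1))$. This space consists of types $\sigma'$ with
$c(\tau_{\sigma'})<c(\tau)$ and, if $\tau=\tau_\sigma$, at most one copy
of $\sigma$.
\end{enumerate}
\end{corollary}
\begin{proof}
We have $\gr A(\sigma)=\Hom_{K_1}(\sigma,R)$, whose quotient by $\fp_2$ is
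$\Hom_{K_1}(\sigma,R/(\fp_2))$. Equivariant lifts of this quotient generate
$\gr A(\sigma)$ by induction on degree, and hence $A(\sigma)$ by induction
on the filtration, as in~\cite{SavA1,LS26}. The same holds for $B(\tau)$.
Now apply Theorem~\ref{thm:sections}.
\end{proof}

\section{Reverse lifts and nonvanishing}\label{sec:reverse}
Generators give upper bounds for multiplicities. To obtain lower bounds
we must control the relations in $B(\tau)$. For a finite-dimensional
$K_1$-module $Y$, write $\cU(Y)=U(\fg_1)\otimes_{U(\fk_1)}Y$.

\subsection{Invariants and freeness}
\begin{proposition}\label{prop:free}
\begin{enumerate}
\item We have $R^{K_2}=\Sym(\fp_1)$.
\item Each $M(\tau)$ is finitely generated over $\Sym(\fp_1)$, and is
locally free outside a closed subset of $\fp_1$ of codimension at least three.
\item For $n=8$, the module $M(\fp_2)$ is free with basis $Z,w$.
Consequently $B(\fp_2)\simeq\cU(1)\oplus\cU(1)$.
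\end{enumerate}
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:sections}(2) and (3), the only $K_2$-invariants in
$R/(\fp_1)$ are the constants. So $\Sym(\fp_1)\to R^{K_2}$ is onto. It is
injective by Lemma~\ref{lem:points}.

Modules of covariants are finitely generated over the invariants, and
$M(\tau)$ is torsion-free because $R$ is a domain. Let $f,g\in R^{K_2}$ be
coprime. As $K_2$ is connected and semisimple, their prime factors in $R$
are invariant. Hence $f,g$ remain coprime in $R$, and form a regular
sequence on $R$ and on $M(\tau)$. By the Auslander--Buchsbaum formula,
$M(\tau)$ is free at every prime of height at most two.

For (3), the covariants $Z,w$ generate by Theorem~\ref{thm:sections}(4).
Suppose that they are dependent. Pairing a relation with $Z$ and using
\eqref{eq:traces}, we find $3p_3Z=2p_2w$. At a point with $p_2=0\neq p_3$
this gives $Z=0$, contrary to $(w,Z)=3p_3$. Finally, the resulting map
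$\cU(1)\oplus\cU(1)\to B(\fp_2)$ is an isomorphism because its associated
graded map is one.
\end{proof}

\subsection{Maps to induced modules}
We use the classification by lowest $K$-types~\cite{Vogan} in the following
form. To a $K_1$-type $\sigma$ attach a parabolic subgroup $M_0A_0N_0$ of
$G_1$ and a representation $\delta$ of $M_0$:
\begin{center}
\begin{tabular}{l l l}
\toprule
case & parabolic & $\delta$\\
\midrule
$F=\C$ & Borel & the highest weight of $\sigma$\\
$F=\R$, $j\leq1$ & Borel & the character of the vector $b_1^{\otimes j}$\\
$F=\R$, $j\geq2$ & $M_0=\SL_2^\pm(\R)$
 & the discrete series with lowest weights $\pm j$\\
\bottomrule
\end{tabular}
\end{center}
Let $\fa_0\subset\fp_1$ be the real Lie algebra of $A_0$. The modules
$I(\nu)$ induced from $\delta\otimes e^\nu$, for $\nu\in\fa_0\otimes\C$,
are all realized on one $K_1$-module $I$. It contains $\sigma$ once. Its
other types $\sigma'$ have $c(\sigma')>c(\sigma)$ and
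$|\sigma'|\geq|\sigma|$, so that
\begin{equation}\label{eq:higher}
 c(\tau_{\sigma'})>c(\tau_\sigma).
\end{equation}
Every irreducible module is the subquotient of $I(\nu)$ containing
$\sigma$, for some $\sigma$ and $\nu$. We call $\sigma$ its lowest type.

\begin{proposition}\label{prop:nonvanishing}
Every irreducible module with lowest type $\sigma$ is a quotient of
$B(\tau_\sigma)$.
\end{proposition}
\begin{proof}
Put $B=B(\tau_\sigma)$, $M=\gr B$ and $K_0=K_1\cap M_0$. Fix
$\nu\in\fa_0$ with centralizer $M_0A_0$. Its orbit under
$K_{1,\C}\times\C^\times$ has codimension at most two in $\fp_1$. By
Proposition~\ref{prop:free}, $M$ is locally free at $\nu$. Let $M_\nu$ be
its fiber there. We first show that
\begin{equation}\label{eq:fiber}
 \Hom_{K_0}(M_\nu,\delta)\neq0 .
\end{equation}
Multiplication in $R$ gives a map $\sigma\boxtimes\tau_\sigma\to R$, and
thus a $K_0$-map $\sigma\to M_\nu$. It suffices to show that this map is
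nonzero on the $K_0$-type common to $\sigma$ and $\delta$. That type
contains a vector $v^{\otimes j}\otimes(b_3^*)^{\otimes k}$, where $v=b_1$
in the Borel cases and $v=b_1\pm\sqrt{-1}\,b_2$ otherwise. If $\xi,\xi'$
are highest vectors of $J,J^*$, the corresponding element of $R$ is
\[
 (v\otimes\xi)^j\,(b_3^*\otimes\xi')^k .
\]
In the Borel cases take any $e\in\cC$ over $\nu$. By \eqref{eq:xy},
$\langle x_i,y_i\rangle=-\prod_{l\neq i}(\nu_i-\nu_l)\neq0$, so all $x_i$
and $y_i$ are nonzero. In the remaining case take a multiple of the last
point in Lemma~\ref{lem:points}, and choose the sign in $v$ so that
$v\otimes J$ is not orthogonal to $e$. Since $J$ is irreducible, neither
factor in the display vanishes identically on the irreducible variety
$K_{2,\C}\,e$. This proves \eqref{eq:fiber}.

Applying Nakayama's lemma to $B$ and to successive kernels, choose a
filtered exact sequence
\[
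 \cU(Y_2)\to\cU(Y_1)\to\cU(Y_0)\to B\to0,\qquad Y_0=M/\fp_1M,
\]
with finite-dimensional graded $Y_i$ and exact associated graded sequence.
Homomorphisms into $I(\nu)$ form a complex
\[
 \Hom_{K_1}(Y_0,I)\xrightarrow{\ d_0(\nu)\ }\Hom_{K_1}(Y_1,I)
 \xrightarrow{\ d_1(\nu)\ }\Hom_{K_1}(Y_2,I)
\]
of finite-dimensional spaces, polynomial in $\nu$, with
$\ker d_0(\nu)=\Hom_{\fg_1,K_1}(B,I(\nu))$. Its first term has dimension
at most one, by Corollary~\ref{cor:generators} and \eqref{eq:higher}.

We now let the parameter tend to infinity; this is the contraction to the
Cartan motion group underlying Mackey's analogy~\cite{Mackey}. In the
compact picture, $T\in\fp_1$ acts on $I(t\nu)$ as $t$ times multiplication
by the function $g\mapsto(T,\operatorname{Ad}(g)\nu)$ on $K_1$, plus an
operator independent of $t$. Rescale the degree-$d$ part of each $Y_i$ by
$t^d$. As $t\to\infty$, the complex for $t\nu$ then tends to the complex
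obtained by evaluating the graded resolution at $\nu$ and applying
$\Hom_{K_0}(-,\delta)$. By local freeness the limit is exact in the middle.
By \eqref{eq:fiber} its first term is one-dimensional and its first map is
zero. Hence its second map is injective.

It follows that $d_1(t\nu)$ is injective, and so $d_0(t\nu)=0$, for large
$t$. Since $\nu$ ranges over an open subset of $\fa_0$, the polynomial map
$d_0$ vanishes identically. Thus for every parameter there is a map
$B\to I(\nu)$ whose image is the submodule generated by $\sigma$. This
submodule has the required irreducible quotient.
\end{proof}

\section{Ping-pong and the theta correspondence}\label{sec:pingpong}
We combine the two sets of generators to prove the main theorems.

\subsection{Finiteness and the smallest type}
Let $\pi$ and $\eta$ be irreducible modules of $G_1$ and $G_2$. Taking
isotypic components of $\Pi$ in either order gives
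\begin{equation}\label{eq:seesaw}
 \Hom_{K_2}(\Theta(\pi),\tau)\simeq\Hom_{\fg_1,K_1}(B(\tau),\pi),\qquad
 \Hom_{K_1}(\Theta(\eta),\sigma)\simeq\Hom_{\fg_2,K_2}(A(\sigma),\eta).
\end{equation}
Moreover $\Theta(\pi)$ is a quotient of $A(\sigma)$ for every type $\sigma$
of $\pi$, and $\Theta(\eta)$ is a quotient of $B(\tau)$ for every type
$\tau$ of $\eta$.

\begin{proposition}\label{prop:smallest}
The modules $\Theta(\pi)$ and $\Theta(\eta)$ have finite length. If
$\sigma$ is the lowest type of $\pi$, then $\Theta(\pi)$ contains
$\tau_\sigma$ exactly once, and its other types $\tau$ satisfy
$c(\tau)>c(\tau_\sigma)$.
\end{proposition}
\begin{proof}
All $A(\sigma)$ and $B(\tau)$ are finitely generated. So both big lifts are
finitely generated, and they are admissible by \eqref{eq:seesaw}. Such
modules have finite length~\cite[Theorem~4.2.1]{Wallach}.

Suppose that $c(\tau)\leq c(\tau_\sigma)$. By
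Corollary~\ref{cor:generators}(2) and \eqref{eq:higher}, a map
$B(\tau)\to\pi$ kills all generators, except possibly one copy of $\sigma$
when $\tau=\tau_\sigma$. Together with \eqref{eq:seesaw} and
Proposition~\ref{prop:nonvanishing}, this proves the second assertion.
\end{proof}

\subsection{Uniqueness in both directions}
The extra generator $W$ affects only spherical modules for $n=8$. They are
covered by the next proposition, proved in Section~\ref{sec:e8}.

\begin{proposition}\label{prop:spherical}
Let $n=8$.
\begin{enumerate}
\item If $\pi$ is spherical and nontrivial, then $\Theta(\pi)$ is generated
by its $K_2$-fixed line.
\item The maximal semisimple quotient of $\Theta(1)$ is the sum of two
irreducible modules. One is spherical. The other is not, and contains the
type $\fp_2$.
\item The lifts of two distinct spherical modules have the same
infinitesimal character only for the pair $\pi_+,\pi_-$. Both of these
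lifts have the infinitesimal character of the minimal representation
of $E_6(F)$.
\end{enumerate}
\end{proposition}

A module generated by a type of multiplicity one has a unique maximal
submodule, namely the sum of all submodules not containing that type.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call $\pi$ \emph{ordinary} if $n<8$ or $\sigma\neq1$. For ordinary $\pi$,
Proposition~\ref{prop:smallest} shows that the surjection
$A(\sigma)\to\Theta(\pi)$ kills every generator in
Corollary~\ref{cor:generators}(1) other than $\tau_\sigma$. So
$\Theta(\pi)$ is generated by $\tau_\sigma$, and its maximal semisimple
quotient is irreducible. The other $\pi$ are covered by
Proposition~\ref{prop:spherical}(1) and (2). Since
$\Hom(\Pi,\pi\boxtimes\eta)=\Hom(\Theta(\pi),\eta)$, this proves (1), (4),
and the count of quotients in (2).

The second quotient of $\Theta(1)$ is not spherical, so it is not
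$\theta(\pi')$ for spherical $\pi'$. If $\pi'$ is not spherical, then
$\Theta(\pi')$ does not contain $\fp_2$, by Proposition~\ref{prop:free}(3)
and \eqref{eq:seesaw}. This completes (2).

For (3), suppose that $\theta(\pi)\simeq\theta(\pi')\simeq\eta$. The type
of $\eta$ with the smallest Casimir eigenvalue is $\tau_\sigma$, so $\pi$
and $\pi'$ have the same lowest type $\sigma$. If they are ordinary, a map
$A(\sigma)\to\eta$ is determined by its restriction to one copy of
$\tau_\sigma$. By \eqref{eq:seesaw}, $\sigma$ occurs at most once in
$\Theta(\eta)$. Hence $\pi\oplus\pi'$ is not a quotient of $\Theta(\eta)$,
and $\pi\simeq\pi'$. Otherwise Proposition~\ref{prop:spherical}(3) applies,
because an irreducible spherical module of $E_6(F)$ is determined by its
infinitesimal character.

The last assertion of the theorem follows from (1)--(4), since also
$\Hom(\Pi,\pi\boxtimes\eta)=\Hom(\Theta(\eta),\pi)$.
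\end{proof}

\subsection{Identification of the lifts}\label{sec:tower}
\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
For $n=6$, \eqref{eq:adjoint} reads
$\fe=\mathfrak{sl}(V)^{\oplus3}\oplus V^{\otimes3}\oplus V^{*\otimes3}$.
Permutations of the three factors are automorphisms commuting with
$\epsilon$, so they preserve $\Pi$. They therefore permute its irreducible
quotients $\pi_1\boxtimes\pi_2\boxtimes\pi_3$. As $\pi_1$ determines the
ordered pair $(\pi_2,\pi_3)$, we get $\pi_2\simeq\pi_3$, and by symmetry
all three modules are isomorphic.

Let $n=7,8$, and mark objects attached to $E_{n-1}$ with a prime. Let
$Q\subset H$ be the maximal parabolic subgroup defined by the coweight
$t=\varpi_n$, and take $\fl\subset\fe'$. Then $t\in\fm$ and
$P=Q\cap G_2$. Since $\rho-\varpi_4$ is dominant, $\Pi$ is the submodule
generated by the spherical vector in the principal series with parameter
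$\varpi_4-\rho$~\cite{Kostant}. The same holds for $\Pi'$. Induction in
stages and evaluation at the identity give a surjection $\Pi\to\Pi'$,
nonzero on $v_0$, which is equivariant for $Q$ in the sense of
Harish-Chandra pairs. On $\Pi'$ the nilradical acts trivially, and $t$ acts
with exponent $(\varpi_4,\varpi_n)=3$, respectively $6$, relative to
$|\cdot|_F$.

In particular the Levi factor of $P$ acts on $\Theta'(\pi)$, and so on its
unique irreducible quotient. Twisting by a positive character to make $t$
act trivially defines the extension of $\theta_{n-1}(\pi)$ used in the
theorem. For $n=7$, the elements $\diag(z1_3,z^{-1}1_3)$ with $|z|=1$ act
trivially on $\Pi'$, which gives the description in terms of $\GL_3$.

The exponent of $\delta_P$ at $t$ is $9$, respectively $22$, and
\[
 3-\tfrac92=-\tfrac16\cdot9,\qquad 6-11=-\tfrac5{22}\cdot22 .
\]
Frobenius reciprocity applied to
$\Pi\to\Pi'\to\pi\boxtimes\theta_{n-1}(\pi)$ thus gives a nonzero map from
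$\Theta(\pi)$ to the stated induced module. It is nonzero on $\tau_\sigma$:
either this type generates $\Theta(\pi)$, or $\pi$ is trivial and $v_0$
has nonzero image.

It remains to show that
$\dim\Hom_{K_2'}(\tau_\sigma,\theta_{n-1}(\pi))\leq1$. Under $\fm'$, the
module $J$ is the sum of $J'$ and two dual standard representations, whose
Casimir eigenvalues are smaller than that of $J'$. For $F=\C$, the highest
weights of these three constituents have inner products at most $4/3$ with
each other, and at most $2/3$ with those of their duals. For $F=\R$ the
bound is $1$. These bounds are attained by $J'$ and its dual. A Cartan
product with factors of highest weights $\mu_i$ has Casimir eigenvalue
$\sum_ic(\mu_i)+2\sum_{i<l}(\mu_i,\mu_l)$. Hence every $K_2'$-type of
$J^{\otimes j}\otimes J^{*\otimes k}$, apart from one copy of
$\tau'_\sigma$, has eigenvalue less than $c(\tau'_\sigma)$.
Proposition~\ref{prop:smallest} for $E_{n-1}$ finishes the proof.
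\end{proof}

\section{The equations of the cone and a Casimir identity}\label{sec:casimir}
We derive the quadratic equations, and then turn the equation
$(Z,Z)=2(X,X)$ into an identity of operators on $R$.

\subsection{The quadratic equations}
Every $e\in\overline\OO$ satisfies the standard identity
\begin{equation}\label{eq:extremal}
 [e,[e,T]]=-2(e,T)\,e\qquad(T\in\fe),
\end{equation}
as one checks for a root vector.

\begin{proof}[Proof of Proposition~\ref{prop:equations}]
Take $T\in\fl$ and put $\Gamma_{ij}=\langle x_i,y_j\rangle$. Pairing
\eqref{eq:extremal} with $T$ gives
\[
 \tr([X,T]^2)-2\tr(T^2\Gamma)=2(\tr XT)^2 .
\]
Polarizing the identity $\tr X^4=\frac12(\tr X^2)^2$ on $\mathfrak{sl}_3$
gives
\[
 \tr([X,T]^2)=p_2\tr T^2+2(\tr XT)^2-6\tr(X^2T^2).
\]
The squares $T^2$ span all $3\times3$ matrices, so \eqref{eq:xy} follows.
Pairing \eqref{eq:extremal} with $D\in\fm$ gives
$(TDx,y)=-(X,T)(Z,D)$. This is the traceless part of \eqref{eq:Dxy}, and
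the trace of \eqref{eq:Dxy} is the definition of $w$.

The component of \eqref{eq:extremal} in $V\otimes J$ is
\begin{equation}\label{eq:component}
 2XTx-TXx+TZx-2\tr(XT)\,x=-[y,[T,y]].
\end{equation}
Let $T_i,T^i$ be dual bases of $\fl$. Put $T=T_i$, apply $T^i$, and sum.
The right side becomes an equivariant quadratic map
$V^*\otimes J^*\to V\otimes J$. It vanishes, because $J$ does not occur in
$\Lambda^2J^*$. Since $\sum T^iT_i=\frac83$ and $\sum T^iXT_i=-\frac13X$,
the left side becomes $\frac83(Zx-2Xx)$. This is \eqref{eq:Zx}.

Finally, $0=(e,e)=p_2+(Z,Z)+2\tr\Gamma$ gives $(Z,Z)=2p_2$, and
\eqref{eq:Zx} gives $(w,Z)=-\tr(X\Gamma)=3p_3$.
\end{proof}

\subsection{The operator identity}
Let $u\mapsto-u^*$ be conjugation with respect to the compact form of
$\fe$, and put $\langle u\mid v\rangle=(u,v^*)$. View $R_d$ as the span of
the vectors $e^{\otimes d}$, $e\in\cC$, in $\fp^{\otimes d}$. Multiplication
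$\fp\otimes R_{d-1}\to R_d$ is then the orthogonal projection. Let $\pr_i$
be the projection of $\fp$ onto $\fp_i$, and let $N_i$ be the compression
of $\pr_i\otimes1\otimes\dots\otimes1$ to $R_d$. This operator is positive
semidefinite and commutes with $K_1\times K_2$. Its kernel is the
orthogonal complement of $\fp_iR_{d-1}$, so its image is $\fp_iR_{d-1}$.

\begin{proposition}\label{prop:casimir}
For $d\geq1$, the Casimir operators $C_i$ of $K_i$ satisfy
\[
 C_2-2C_1=\gamma d+\kappa_d(N_2-2N_1)\quad\text{on }R_d,
 \qquad \kappa_d=\tfrac12r(a+4)d+2d(d-1).
\]
\end{proposition}
\begin{proof}
On $\fp_1,\fp_2,\fp_3$ the operator $C_2-2C_1$ has eigenvalues $-6r$,
$\frac32ar$ and $\gamma$. This proves the case $d=1$.

In general we compare diagonal matrix coefficients on the vectors
$e^{\otimes d}$, that is, symbols in the sense of Berezin~\cite{Berezin}.
These determine an operator $L$ on $R_d$. Indeed, the function
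$\langle Le^{\otimes d}\mid f^{\otimes d}\rangle$ is holomorphic in $e$ and
antiholomorphic in $f$ on the connected manifold $\cC\setminus\{0\}$, so
it vanishes if it vanishes for $e=f$.

Let $e\in\cC$ be a unit vector and put $h=[e,e^*]\in\fk$. By
\eqref{eq:extremal}, $(e,h,e^*)$ is an $\mathfrak{sl}_2$-triple, with
$(e,e^*)=1$ and $(h,h)=2$. Let $h_i$ be the projection of $h$ to $\fk_i$.
Since $\langle[T,e]\mid e\rangle=(T,h)$ for $T\in\fk$,
\begin{equation}\label{eq:symbol}
 \langle C_ie^{\otimes d}\mid e^{\otimes d}\rangle
 =d\,\langle C_ie\mid e\rangle+d(d-1)(h_i,h_i).
\end{equation}
Let $q$ be the symmetric bilinear form on $\fe$ whose quadratic form is
$(Z,Z)-2(X,X)$. The nilpotent cone of our $\mathfrak{sl}_2$ lies in
$\overline\OO$, where this quadratic form vanishes. So $q$ is proportional
to $(\ ,\ )$ on this $\mathfrak{sl}_2$, and
\[
 (h_2,h_2)-2(h_1,h_1)=q(h,h)=2q(e,e^*)
 =2\langle(\pr_2-2\pr_1)e\mid e\rangle .
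\]
Insert this and the case $d=1$ into \eqref{eq:symbol}. Since
$\langle N_ie^{\otimes d}\mid e^{\otimes d}\rangle
=\langle\pr_ie\mid e\rangle$, the proposition follows.
\end{proof}

\begin{corollary}\label{cor:sign}
Let $Y$ be the $\sigma\boxtimes\tau$-isotypic part of $R_d$, and put
$m=c(\tau)-2c(\sigma)-\gamma d$. If $m>0$, then $Y\subset\fp_2R$. If $m<0$,
then $Y\subset\fp_1R$. If $m=0$, then $Y\cap\fp_1R=Y\cap\fp_2R$.
\end{corollary}
\begin{proof}
We may assume $d\geq1$. In the three cases, respectively, $N_2$ is
positive definite on $Y$, $N_1$ is positive definite on $Y$, and
$N_2=2N_1$ on $Y$.
\end{proof}

\section{The linear sections}\label{sec:sections}
We first bound the $K_1$-types of $R/(\fp_2)$ using relations of degree
two. The Casimir identity then gives Theorem~\ref{thm:sections}.

\subsection{The specialized quadrics}
\begin{lemma}\label{lem:quadrics}
The following hold in $S/(\fm)$, and hence in its quotient $R/(\fp_2)$.
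\begin{enumerate}
\item We have $x_i\otimes x_k=x_k\otimes x_i$ and
$y_i\otimes y_k=y_k\otimes y_i$.
\item The coordinates of $\sum_ix_i\otimes y_i$ are linear combinations of
those of $w$. If $n<8$, then $w=0$.
\item We have $\sum_kX_{ik}x_k=0$ and $\sum_kX_{ki}y_k=0$.
\item The expressions $X_{ij}x_k-X_{kj}x_i$ and $X_{ij}y_k-X_{ik}y_j$, the
entries of $X^2$, and the $2\times2$ minors of $X$ are quadratic
polynomials in $x,y$ alone.
\item The coordinates of $w$ are annihilated by all elements of degree one.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Corollary~\ref{cor:sign} with $F=\C$ and $d=2$, so that
$\gamma d=4a-8$. The constituents of $\Lambda^2J$ have Casimir eigenvalue
$4a+\frac43$, and $c(\Lambda^2V)=\frac83$. Thus $m=4$ on
$\Lambda^2V\otimes\Lambda^2J$ and on its dual, which proves (1).

The module $J\otimes J^*$ is the sum of $\C$, $\fm$, and the Cartan product.
For $\sigma=1$ the last two give $m=8-a$ and $m=12$. The invariant
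component vanishes by \eqref{eq:xy}, since $2p_2=(Z,Z)=0$. This proves (2).

Statement (3) follows from \eqref{eq:Zx} and its image under $\epsilon$.
Equation~\eqref{eq:component} now shows that $XTx-\tr(XT)x$ is quadratic
in $y$ for traceless $T$, and this expression vanishes for $T=1$. Taking
$T$ to be a matrix unit gives the first expression in (4), and $\epsilon$
gives the second. The entries of $X^2$ are given by \eqref{eq:xy}, and the
adjugate of $X$ is $X^2-\frac12p_2=X^2$.

For (5), equation~\eqref{eq:Dxy} reads
$\langle Dx_i,y_j\rangle=-\frac23\delta_{ij}(w,D)$. Multiplying by $X_{li}$
and summing over $i$ gives $X_{lj}(w,D)=0$, by (3). For $i\neq k$, (1) gives
\[
 -\tfrac23(w,D)\,x_i=\langle Dx_k,y_k\rangle x_i
 =\langle Dx_i,y_k\rangle x_k=0,
\]
and the same argument applies to $y_i$.
\end{proof}

\subsection{The types in the two quotients}
\begin{proof}[Proof of Theorem~\ref{thm:sections}]
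By Lemma~\ref{lem:quadrics}(5), $\fp_2R+W$ is an ideal. In the quotient,
consider products of $l$ entries of $X$ and $d-l$ coordinates of $x$ and
$y$. Keep their indices in $J$ and $J^*$ fixed. The remaining $d+l$ indices
run over $\{1,2,3\}$ and are of two kinds: row indices of $X$ and indices
of $x$; column indices of $X$ and indices of $y$. Work modulo products with
fewer entries of $X$. By Lemma~\ref{lem:quadrics}(1)--(4), our tensor is
then symmetric in the indices of each kind, and every contraction between
the two kinds vanishes.

For $F=\C$, its entries therefore span a quotient of a single type $\sigma$,
with $|\sigma|=d+l$. For $F=\R$, the matrix $X$ is symmetric and $y_i$ is
the image of $x_i$ under a fixed isomorphism $J\to J^*$. The tensor is then
symmetric and traceless in all its indices, and the conclusion is the same.
This proves the bound $d\leq|\sigma|$ in (1).

Next let $\overline R=R/(\fp_1,\fp_2)$, and write $W$ also for its image
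there. Only products with $l=0$ remain. So the $\sigma$-isotypic part of
$\overline R/W$ lies in degree $|\sigma|$, and is a quotient of
$\sigma\boxtimes(J^{\otimes j}\otimes J^{*\otimes k})$. By
Corollary~\ref{cor:sign} and \eqref{eq:match}, each of its $K_2$-types
$\tau$ has $c(\tau)=c(\tau_\sigma)$. We now use Kostant's observation that
in a tensor product of irreducible modules the Cartan component is the only
constituent with the largest Casimir eigenvalue. It gives a graded surjection
\begin{equation}\label{eq:joint}
 W\oplus\bigoplus_\sigma\sigma\boxtimes\tau_\sigma
 \twoheadrightarrow\overline R,
 \qquad\deg(\sigma\boxtimes\tau_\sigma)=|\sigma| .
\end{equation}

If $\sigma\boxtimes\tau$ occurs in $R/(\fp_2R+W)$ in degree $d$, then
Corollary~\ref{cor:sign} and $\gamma\geq0$ give
\[
 c(\tau)\leq2c(\sigma)+\gamma d\leq2c(\sigma)+\gamma|\sigma|=c(\tau_\sigma).
\]
Suppose instead that it occurs in $R/(\fp_1)$ in degree $d$. This ring is
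generated over $\Sym(\fp_2)$ by a lift of $\overline R$, and $K_1$ acts
trivially on $\fp_2$. So $d\geq|\sigma|$ by \eqref{eq:joint}, and
\begin{equation}\label{eq:lower}
 c(\tau)\geq2c(\sigma)+\gamma d\geq c(\tau_\sigma).
\end{equation}
This proves (1) and (2).

If $c(\tau)=c(\tau_\sigma)$ in either case, then $m=0$. By
Corollary~\ref{cor:sign} the isotypic part in question is the same as that
of $\overline R$. It does not involve $W$, since $c(\fp_2)>0$. So (3)
follows from \eqref{eq:joint}.

Finally let $n=8$ and $\tau=\fp_2$. Then \eqref{eq:lower} reads
$12r\geq2c(\sigma)+6rd$. In degree one only $\fp_2$ itself occurs. The only
other possibility is $d=2$ and $\sigma=1$. There $m=0$, so
\eqref{eq:joint} leaves only $W$. This proves (4).
\end{proof}

\section{The spherical lifts in type \texorpdfstring{$E_8$}{E8}}\label{sec:e8}
Let $n=8$, so that $\fm=\fe_6$. To prove Proposition~\ref{prop:spherical}
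we must decide when the extra generator $W$ is redundant. We do so by
computing in $\cA$, which serves for both fields.

\subsection{Invariants and covariants on the minimal orbit}
Put $P_k(Z)=\tr_J(Z^k)$. By Proposition~\ref{prop:free} for $F=\C$,
\[
 S^{\fl\oplus\fm}=\C[p_2,p_3],\qquad
 \Hom_\fm(\fm,S^\fl)=\C[p_2,p_3]\,Z\oplus\C[p_2,p_3]\,w .
\]

\begin{lemma}\label{lem:symbols}
On $\overline\OO$ we have
\[
 P_5=20p_2p_3,\qquad P_6=18p_2^3+24p_3^2,\qquad
 P_9\equiv56p_3^3\pmod{p_2},
\]
and the gradient of $P_k$ on $\fm$ is
$\nabla P_k=(\partial P_k/\partial p_2)\,Z+(\partial P_k/\partial p_3)\,w$.
\end{lemma}
\begin{proof}
It suffices to check this at the points $e\in\mathfrak{so}_8$ of
Lemma~\ref{lem:points} with $X=\diag(\lambda_1,\lambda_2,\lambda_3)$
regular. The centralizer of this $\mathfrak{so}_8$ is a second
$\mathfrak{so}_8\subset\fm$. Under it, $J$ is the sum of three lines
$\C\xi_i$ and three eight-dimensional modules $J_i$. Its centralizer $\fz$
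in $\fm$ consists of the elements $\iota(\mu)$, with
$\mu_1+\mu_2+\mu_3=0$, acting by $2\mu_i$ on $\xi_i$ and by $-\mu_i$ on
$J_i$.

At our points, $Z$, $w$ and $\nabla P_k(Z)$ lie in $\fz$, and the $x_i$ lie
in the span of the $\xi_i$. By \eqref{eq:xy} and \eqref{eq:Zx}, $x_i$ is a
nonzero eigenvector of $Z$ with eigenvalue $2\lambda_i$. After renumbering,
$x_i\in\C\xi_i$ and $Z=\iota(\lambda)$. Hence
\[
 P_k=(2^k+8(-1)^k)\sum_i\lambda_i^k,\qquad
 (Z,\iota(\mu))=2\sum_i\lambda_i\mu_i,\qquad
 (w,\iota(\mu))=3\sum_i\lambda_i^2\mu_i .
\]
Newton's identities give the first assertions. The last two formulas say
that $Z$ and $w$ are the gradients of $p_2$ and $p_3$ on $\fz$. These are
independent at regular $\lambda$, and the chain rule finishes the proof.
\end{proof}

The basic invariants of $\fm$ have degrees $2,5,6,8,9,12$. By the lemma we
may take $P_5,P_6,P_9$ among them. For $k\neq9$ let $\phi_k$ be the
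gradient of the basic invariant of degree $k$, and put
\[
 \phi_9=\operatorname{Hess}(P_6)\,\phi_5 .
\]

\begin{lemma}\label{lem:covariants}
The restrictions of the six maps $\phi_k$ generate the $K_2$-equivariant
polynomial maps $\fp_2\to\fp_2$ over the restrictions of the invariants
of $\fm$.
\end{lemma}
\begin{proof}
An equivariant map is determined by its restriction to a Cartan subalgebra
$\fa\subset\fp_2$. It maps $\fa$ to itself, since $\fa$ is the subspace of
$\fp_2$ fixed by the centralizer of $\fa$ in $K_2$. By Solomon's
theorem~\cite{Solomon}, the Weyl-equivariant polynomial maps $\fa\to\fa$
are generated by the gradients of basic invariants.

In particular $\phi_9$ is a linear combination of $\nabla P_9$,
$P_2^2\phi_5$ and $P_2P_5\phi_2$. The last two vanish where $p_2=0$. At such
points Lemma~\ref{lem:symbols} gives
\[
 (\phi_9,Z)=5(\nabla P_6,\nabla P_5)=5\,(48p_3w,\,20p_3Z),
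\]
a nonzero multiple of $p_3^3$. So $\phi_9$ can replace $\nabla P_9$.
\end{proof}

\subsection{Identities modulo the Joseph ideal}
From now on $p_2,p_3$ also denote the central elements of $U(\fl)$ with
Harish-Chandra images $\sum\lambda_i^2$ and $\sum\lambda_i^3$. A hat denotes
symmetrization. Thus, for $D\in\fm$, we have $\hat w(D)\in\cA^\fl$ and
$\hat\phi_k(D)\in U(\fm)$, with symbols $(w,D)$ and $(\phi_k,D)$. For $k=9$
we symmetrize the Hessian and $\phi_5$ separately and then multiply, so that
\begin{equation}\label{eq:nine}
 \hat\phi_9(\fm)\subset U(\fm)\,\hat\phi_5(\fm).
\end{equation}
By induction on the filtration, $\cA^{\fl\oplus\fm}=\C[p_2,p_3]$, and
$\Hom_\fm(\fm,\cA^\fl)$ is a filtered free module over this ring, with basis
$D\mapsto D$ in degree one and $\hat w$ in degree two.

The involution $\epsilon$ acts on invariants, and on covariants by
conjugation. The invariant $p_2$ and the covariant $D\mapsto D$ are even,
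while $p_3$ and $\hat w$ are odd. Since $\epsilon=-1$ on a Cartan
subalgebra, $\hat P_k$ and $\hat\phi_k$ have parity $(-1)^k$. Let $D_i,D^i$
be dual bases of $\fm$.

\begin{proposition}\label{prop:quantum}
In $\cA$ we have, for some polynomial $g$,
\begin{align}
 \hat\phi_5(D)&=20\bigl(p_3D+(p_2-2)\,\hat w(D)\bigr),\label{eq:five}\\
 \hat\phi_6(D)&=g(p_2)\,D+48\,p_3\,\hat w(D),\label{eq:six}\\
 \textstyle\sum_iD^iD_i&=2p_2-64,\qquad
 \textstyle\sum_iD^i\hat\phi_5(D_i)=100\,p_3(p_2-14).\label{eq:center}
\end{align}
For even $k$, the coefficient of $\hat w$ in $\hat\phi_k$ is divisible by
$p_3$. At the two points $(p_2,p_3)=(14,\pm18)$, the center of $U(\fm)$ acts
by the infinitesimal character of the minimal representation of $E_6$.
\end{proposition}
\begin{proof}
Parity and Lemma~\ref{lem:symbols} give \eqref{eq:six} and the divisibility
statement. With \eqref{eq:traces}, they also give constants $s,s'$ such that
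\[
 \hat\phi_5(D)=20\bigl(p_3D+(p_2-s)\hat w(D)\bigr),\qquad
 \sum_iD^iD_i=2p_2-s',\qquad \sum_iD^i\hat w(D_i)=3p_3 .
\]
Consequently
\begin{equation}\label{eq:odd}
 \sum_iD^i\hat\phi_5(D_i)=20\,p_3\,(5p_2-s'-3s).
\end{equation}

We find the constants by evaluating on one vector. Since $\rho-\varpi_4$ is
dominant, the simple $\fe$-module of highest weight $-\varpi_4$ has maximal
annihilator, so it is an $\cA$-module. Choose the positive roots so that
$\fm$ has simple roots $\alpha_1,\dots,\alpha_6$. Then $\fl$ has simple
roots $\alpha_8$ and $\tilde\alpha-\alpha_8$, where $\tilde\alpha$ is the
highest root, and $-\varpi_4$ pairs with them to $0$ and $-6$. On the
highest vector, $\fl$ thus has infinitesimal character $\pm(3,-1,-2)$, so
$p_2=14$ and $p_3=\pm18$. The algebra $\fm$ has infinitesimal character
$\rho_\fm-\varpi_4$, which is that of its minimal representation. This
character is fixed by $\epsilon$, which proves the last assertion for both
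signs.

At this character the Casimir element of $\fm$ equals
$(\varpi_4,\varpi_4)-2(\varpi_4,\rho_\fm)=6-42=-36$, computed in $E_6$.
So $s'=64$. All odd central elements of $U(\fm)$ vanish there, including
\eqref{eq:odd}. Hence $70-64-3s=0$, and $s=2$.
\end{proof}

\subsection{The two exceptions}
\begin{proof}[Proof of Proposition~\ref{prop:spherical}]
An irreducible spherical module $\pi$ is determined by the values of
$p_2,p_3$. The trivial module has values $(2,0)$, and $\pi_\pm$ have values
$(14,\pm18)$. The algebra $\cA^\fl$ commutes with $\fg_1$ on $\Pi$, so it
acts on $\Theta(\pi)$, with $p_2,p_3$ acting by these values. Write $v_0$
also for its image in $\Theta(\pi)$. By Corollary~\ref{cor:generators},
\[
 \Theta(\pi)=L_0+L_1,\qquad L_0=U(\fg_2)\,v_0,\qquad
 L_1=U(\fg_2)\,\hat w(\fp_2)v_0 .
\]
Proposition~\ref{prop:free}(1) gives $\Pi^{K_1\times K_2}=\C[p_2,p_3]v_0$,
so $v_0$ spans the $K_2$-fixed line of $\Theta(\pi)$.

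(1) If $\pi$ is nontrivial, then $p_2\neq2$ or $p_3\neq0$. By
\eqref{eq:five} or \eqref{eq:six}, each $\hat w(D)$ acts on $\Theta(\pi)$
as an element of $U(\fm)$. Hence $L_1\subset L_0$.

(2) Let $\pi$ be trivial. By \eqref{eq:five} and \eqref{eq:nine}, the
operators $\hat\phi_5(D)$ and $\hat\phi_9(D)$ vanish on $\Theta(1)$. For
even $k$, the operator $\hat\phi_k(D)$ is a fixed scalar multiple of $D$.
The center of $U(\fm)$ acts by scalars.

By Lemma~\ref{lem:covariants} and induction on the filtration, the
$\fp_2$-isotypic part of $L_0$ is spanned by the spaces
$\hat\phi_k(\fp_2)v_0$. So it equals $\fp_2v_0$. On the other hand,
Proposition~\ref{prop:free}(3) shows that the $\fp_2$-isotypic part of
$\Theta(1)$ is the direct sum of the two nonzero spaces $\fp_2v_0$ and
$\hat w(\fp_2)v_0$. Thus $\Theta(1)/L_0$ is nonzero, has no fixed vector,
and is generated by a copy of $\fp_2$ of multiplicity one. It has a unique
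irreducible quotient.

In the same way, the $K_2$-fixed vectors of $L_1$ are spanned by the vectors
$\sum_i\hat\phi_k(D^i)\hat w(D_i)v_0$, where now $D_i,D^i$ are dual bases
of $\fp_2$. All are multiples of $\sum_iD^i\hat w(D_i)v_0$. In $\Pi$ this
vector is an odd element of $\C[p_2,p_3]v_0$, so it vanishes in $\Theta(1)$.
Hence $\Theta(1)/L_1$ is nonzero and generated by $v_0$, and it has a
spherical irreducible quotient.

Finally, a semisimple quotient of $\Theta(1)$ has at most one spherical
summand, and the sum of its other summands is a quotient of $\Theta(1)/L_0$.
This proves (2).

(3) By parity and Lemma~\ref{lem:symbols}, there are polynomials $g_1,g_2$
such that
\[
 \hat P_6=24p_3^2+g_1(p_2),\qquad \hat P_9=p_3\bigl(56p_3^2+g_2(p_2)\bigr)
\]
in $\cA$. Suppose that two distinct points $(p_2,p_3)$ give the same
infinitesimal character of $\fm$. By \eqref{eq:center} and the formula for
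$\hat P_6$, they have the same $p_2$ and opposite nonzero $p_3$. All odd
central elements must then vanish at them. Now \eqref{eq:center} forces
$p_2=14$, and $\hat P_9=0$ leaves only one value of $p_3^2$. So there is at
most one such pair. By Proposition~\ref{prop:quantum}, $(14,\pm18)$ is such
a pair, with the stated infinitesimal character.
\end{proof}

\end{document}
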